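\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Harnack inequalities]{Sharp Harnack inequalities for $p$-harmonic functions in the plane and in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact exponential rate at which the best Harnack constant for $p$-harmonic functions in a ball grows with the dimension. In the plane we show that the best constant is attained by the Martin kernel for every $p>1$. We also prove that in high dimensions the $(p-1)$th power of a positive $p$-harmonic function is harmonic up to a subexponential factor.
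\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq 2$, $1<p<\infty$ and $0<r<1$, and let $B$ be the unit ball of $\R^n$. Take a positive solution of
\[
\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0\quad\text{in } B,
\]
and a point $x$ with $|x|=r$. We ask how large the ratio $u(x)/u(0)$ can be. Its supremum $H(n,p,r)$ is the \emph{best Harnack constant}. When $p=2$, every positive solution is an average of Poisson kernels, and so $H(n,2,r)=(1+r)(1-r)^{1-n}$. When $p\neq 2$, solutions cannot be added and this argument is lost.

We show in Theorem \ref{rate} that for $1<p\leq n$
\begin{equation}\label{intro1}
\Big(\frac{1}{1-r}\Big)^{\frac{n-p}{p-1}}\leq H(n,p,r)\leq \Big(\frac{1}{1-r}\Big)^{\frac{n-p+5\sqrt{np}}{p-1}}.
\end{equation}
In particular,
\begin{equation}\label{intro2}
\log H(n,p,r)=(1+o(1))\,\frac{n}{p-1}\log\frac{1}{1-r}\qquad\text{as } \frac np\to\infty.
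\end{equation}
This is uniform in $r$, and $p$ is allowed to tend to $1$ at any speed. The upper bound comes from a Lipschitz estimate for $\log u$, Theorem \ref{lip}, which holds for all $n$ and $p$. By Theorem \ref{harnack}, it gives
\begin{equation}\label{intro3}
\frac{1}{(1+r)^{a}}\Big(\frac{1-r}{1+r}\Big)^{\gamma}\leq\frac{u(x)}{u(0)}\leq \frac{1}{(1-r)^{a}}\Big(\frac{1+r}{1-r}\Big)^{\gamma},
\end{equation}
where
\begin{equation}\label{constants}
a=\frac{n-p}{p-1},\qquad \gamma=\frac12+\frac12\sqrt{1+\frac{9\,|p-2|\,|n-p|}{(p-1)^2}}.
\end{equation}
Both sides of \eqref{intro3} are attained when $p=2$ or $p=n$. The main point in the proof is to confine $\nabla\log u(x)$ to a ball which is not centered at the origin. Its center is dictated by the fundamental solutions with poles on $\partial B$.

In the plane we solve the extremal problem for all $p$. Let $K$ be the Martin kernel of the disc with pole at $(1,0)$, normalized by $K(0)=1$. According to Theorem \ref{plane},
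\[
K(-r,0)\leq \frac{u(x)}{u(0)}\leq K(r,0),
\]
so that $H(2,p,r)=K(r,0)$. More generally, for any two points the ratio $u(x)/u(y)$ is maximized by a rotation of $K$.

Formula \eqref{intro2} says that $H(n,p,r)^{p-1}$ and $H(n,2,r)$ grow at the same exponential rate. Theorem \ref{linear} gives a reason for this which is not special to the ball. If $\Omega$ is convex, $B\subset\Omega\subset B_R(0)$ and $p\leq n$, then for every positive $p$-harmonic $u$ in $\Omega$ there is a positive harmonic $h$ in $\Omega$, and conversely, such that
\[
\Big|\log\frac{u^{p-1}}{h}\Big|\leq \frac{CR^3}{1-r}\,p^{1/5}n^{4/5}\quad\text{in } r\Omega,
\]
where $C$ is an absolute constant.

Harnack's inequality for the $p$-Laplace equation goes back to Serrin \cite{Se2} and Trudinger \cite{Tr}. Luiro, Parviainen and Saksman \cite{LPS} proved it for $p>2$ by means of the tug-of-war games with noise introduced in \cite{PS}, see also \cite{LP}. The behavior of the best constant as $n\to\infty$ and $p\to1$ was studied recently by Peres and Wang \cite{PW}, whose $H_R(p,n)$ is our $H(n,p,1/R)$. For $1<p\leq2$ and fixed $r$, they compare the upper bounds
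\[
\frac{e^{Cn}}{p-1},\qquad \frac{Cn}{p-1}\log\frac{Cn}{p-1},\qquad \frac{Cn}{p-1}
\]
for $\log H$, which come from Moser iteration, from their refinement of the game argument, and from the gradient estimate of Kotschwar and Ni \cite{KN}. The last bound has the correct order, but it determines $H$ only up to a power. To our knowledge, neither the rate \eqref{intro2} nor the planar extremals were known for $p\neq2$. We do not find the exact value of $H(n,p,r)$ when $n\geq3$ and $p\notin\{2,n\}$, and we do not claim that the error term in \eqref{intro1} is optimal.

Estimating $\nabla \log u$ by the maximum principle is the method of Cheng and Yau \cite{CY}. For the $p$-Laplacian see \cite{Mo,KN,WZ}. The case $p=n$ of \eqref{intro3} also follows, by conformal invariance, from the sharp global estimate of Sung and Wang \cite{SW} in hyperbolic space. Half-space versions of our model functions serve as barriers in \cite{LMTW}. Proving Harnack's inequality in the plane from the maximum principle and the topology of curves is an old idea, see \cite{Se1}, and see \cite{PW} for a probabilistic planar argument. In Theorem \ref{linear} we double the variables as in \cite{IL,JK}.

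Section \ref{sec2} collects the facts we use about the equation. In Section \ref{sec3} we introduce the model functions and compute their derivatives. Section \ref{sec4} contains the proofs of \eqref{intro1} and \eqref{intro3}, and Section \ref{sec5} treats the plane. The comparison with harmonic functions is in Section \ref{sec6}.

\section{Background of the equation}\label{sec2}
A function is \emph{$p$-harmonic} if it is a continuous weak solution of $\Delta_pu=0$. This class is preserved by isometries, dilations, multiplication by constants and locally uniform limits. It contains the affine functions, and $|x-\zeta|^{-a}$ is $p$-harmonic away from $\zeta$. Here and below $a$ and $\gamma$ are as in \eqref{constants}. We use the following standard results.

\begin{itemize}
\item[(i)] A $p$-harmonic function is $C^1$, and it is smooth near every point where its gradient does not vanish \cite{DB,Le}.
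\item[(ii)] If two functions are $p$-harmonic in a bounded open set, continuous in its closure and ordered on its boundary, then they are ordered in the set. A nonnegative $p$-harmonic function in a domain is positive or identically zero \cite{HKM}.
\item[(iii)] In a bounded convex domain, every continuous function on the boundary has a $p$-harmonic extension which is continuous up to the boundary \cite{HKM}.
\end{itemize}

Throughout the paper we write
\[
\mu=p-2,\qquad c=n-p,\qquad \sigma(x)=1-|x|^2.
\]
For a smooth function $v$ with nonvanishing gradient, define
\[
Q[v]=\tr(AD^2v)+|\nabla v|^2,\qquad A=I+\mu\,\nu\otimes\nu,\qquad \nu=\frac{\nabla v}{|\nabla v|}.
\]
The matrix $A$ is positive definite because $\mu>-1$. We work with the logarithmic substitution used in \cite{Mo,KN}.

\begin{lem}\label{log}
Let $u>0$ be $p$-harmonic and $v=(p-1)\log u$. Then $Q[v]=0$ wherever $\nabla v\neq0$. If $p=2$, then $\Delta v+|\nabla v|^2=0$ everywhere.
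\end{lem}

\begin{proof}
Where the gradient does not vanish, the equation reads $\tr(AD^2u)=0$. Since $A\nabla v\cdot\nabla v=(p-1)|\nabla v|^2$, we have
\[
\tr(AD^2u)=\frac{u}{p-1}\Big(\tr(AD^2v)+\frac{A\nabla v\cdot\nabla v}{p-1}\Big)=\frac{u}{p-1}\,Q[v].
\]
For $p=2$ the same computation is valid at all points, with $A=I$.
\end{proof}

\section{Model functions and regularity lemmas}\label{sec3}
The gradient of a solution will be matched at one point with the gradient of an explicit function having a pole on $\partial B$. The first lemma shows that there are enough poles for this. For $\zeta\in\partial B$ and $x\in B$, put
\[
z(x)=\frac{\zeta-x}{|\zeta-x|^2},\qquad e(x)=\sigma(x)z(x)-x.
\]

\begin{lem}\label{field}
We have $|e|=1$ in $B$, and
\begin{equation}\label{De}
\partial_i(\sigma e_k)=2e_i(x_k+e_k)-2x_ie_k-2(1+x\cdot e)\delta_{ik}.
\end{equation}
For every $x_0\in B$ and every unit vector $e_0$ there is $\zeta\in\partial B$ with $e(x_0)=e_0$.
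\end{lem}

\begin{proof}
If $x\in B$, $z\neq0$ and $\zeta=x+z/|z|^2$, then
\[
1-|\sigma z-x|^2=\sigma\,(1+2x\cdot z-\sigma|z|^2)=\sigma|z|^2(|\zeta|^2-1).
\]
Thus $|\zeta|=1$ if and only if $|\sigma z-x|=1$. This gives the first claim, and the choice $z=(x_0+e_0)/\sigma(x_0)$ gives the last one. From
\begin{equation}\label{Dz}
\partial_iz_k=2z_iz_k-|z|^2\delta_{ik}
\end{equation}
we obtain $\partial_ie_k=2e_iz_k-(1+\sigma|z|^2)\delta_{ik}$. Now \eqref{De} follows from $\sigma z=x+e$ and
\begin{equation}\label{simple}
\sigma+|x+e|^2=2(1+x\cdot e).
\end{equation}
\end{proof}

Fix a number $N>|c|$ and put $m=N-c$, so that $0<m<2N$. The \emph{model function} is
\begin{equation}\label{model}
\psi(x)=\frac m2\log\sigma(x)-N\log|x-\zeta|.
\end{equation}
Its gradient is given by
\begin{equation}\label{xi}
\xi:=\sigma\nabla\psi=N(x+e)-mx=Ne+cx,
\end{equation}
and it does not vanish in $B$. Let $\nu=\xi/|\xi|$, and denote by $q^\perp$ the component of a vector $q$ orthogonal to $\nu$. Since $\xi^\perp=0$,
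\begin{equation}\label{perp}
e^\perp=-\frac cN\,x^\perp,\qquad (x+e)^\perp=\frac mN\,x^\perp.
\end{equation}
We also put
\[
E=\sigma^2Q[\psi],\qquad \tau=|x^\perp|^2,\qquad \kappa=\frac{2x\cdot\xi+c\sigma}{|\xi|}.
\]
A dot denotes the derivative $\sigma\, e\cdot\nabla$.

In general $\psi$ is not a solution. The next lemma shows that the large terms in $E$ cancel, so that $E$ and $\dot E$ are controlled by $m$ and $p$ alone.

\begin{lem}\label{residual}
In $B$ we have $|\kappa|\leq2$ and
\begin{align}
E&=m(m-2p+2)+\frac{2\mu cm}{N}\,\tau,\label{E}\\
\dot\nu&=2(e\cdot\nu)\,x+\frac{c\sigma}{|\xi|}\,e-\kappa\,(e\cdot\nu)\,\nu,\label{nudot}\\
\dot\tau&=-2\kappa\,(e\cdot\nu)\,\tau.\label{taudot}
\end{align}
Consequently,
\begin{equation}\label{good}
4E-\dot E\geq 4m(m-2p+2)-32|\mu c|.
\end{equation}
\end{lem}

\begin{proof}
If $c=0$, then $|\kappa|=2|x\cdot\nu|\leq2$. Otherwise, expanding $|\xi-cx|^2=N^2$ gives
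\[
c\kappa|\xi|=|\xi|^2+c^2-N^2.
\]
By \eqref{xi} and $N>|c|$ we have $\big||\xi|-|c|\big|\leq N\leq|\xi|+|c|$. Hence the right hand side is at most $2|c||\xi|$ in absolute value, and $|\kappa|\leq2$.

Write $y=x+e$ and $Y=m\sigma+N|y|^2$. By \eqref{Dz} and \eqref{xi},
\begin{equation}\label{hess}
\sigma^2D^2\psi=-YI-2m\,x\otimes x+2N\,y\otimes y,\qquad |\xi|^2=cY+m^2.
\end{equation}
We have $\tr A=n+p-2$ and $Aq\cdot q=(p-1)|q|^2-\mu|q^\perp|^2$. Moreover, using \eqref{perp} for the second identity,
\[
N|y|^2-m|x|^2=Y-m,\qquad N|y^\perp|^2-m|x^\perp|^2=-\frac{cm}{N}\,\tau.
\]
Therefore
\begin{align*}
\sigma^2\tr(AD^2\psi)&=-(n+p-2)Y+2(p-1)(Y-m)+\frac{2\mu cm}{N}\,\tau\\
&=-cY-2(p-1)m+\frac{2\mu cm}{N}\,\tau.
\end{align*}
Adding $|\xi|^2$ gives \eqref{E}.

From \eqref{hess} and \eqref{simple} we get
\[
g:=\sigma^2(D^2\psi)\,e=2(\xi\cdot e)\,x+c\sigma e.
\]
Since $\dot\nu=g^\perp/|\xi|$ and $g\cdot\nu=\kappa(e\cdot\nu)|\xi|$, this proves \eqref{nudot}. Next we differentiate $\tau=|x|^2-(x\cdot\nu)^2$ and use \eqref{perp}:
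\begin{align*}
\dot\tau&=2\sigma\,x^\perp\cdot e^\perp-2(x\cdot\nu)\,\frac{x^\perp\cdot g^\perp}{|\xi|}\\
&=-2\tau\Big[\frac{c\sigma}{N}\Big(1-\frac{c\,x\cdot\nu}{|\xi|}\Big)+2(x\cdot\nu)(e\cdot\nu)\Big].
\end{align*}
Because $|\xi|-c\,x\cdot\nu=N\,e\cdot\nu$, the bracket equals $\kappa(e\cdot\nu)$. This is \eqref{taudot}. Finally,
\[
4E-\dot E=4m(m-2p+2)+\frac{2\mu cm}{N}\,\tau\,\big(4+2\kappa\,(e\cdot\nu)\big),
\]
and \eqref{good} follows from $\tau\leq1$, $|\kappa|\leq2$ and $m<2N$.
\end{proof}

The directions $e$ and $\nu$ differ when $c\neq0$. In the proof of Theorem \ref{lip} this produces a term which is linear in an unknown Hessian. The following lemma absorbs it with a constant that does not blow up as $p\to1$.

\begin{lem}\label{matrix}
At any point of $B$, let $T$ be a symmetric matrix with $Te=0$. Then
\[
\frac1N\tr(AT^2)+2\mu\kappa\,(e\cdot\nu)\,T\nu\cdot\nu\geq-4|\mu c|.
\]
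\end{lem}

\begin{proof}
Let $t=1-(e\cdot\nu)^2$. By \eqref{perp}, $t=c^2\tau/N^2\leq|c|/N$. Write $\nu=(e\cdot\nu)e+\sqrt t\,f$, where $f$ is a unit vector, and put $s=Tf\cdot f$. Then $T\nu\cdot\nu=ts$. Since $1+\mu t>0$,
\[
\tr(AT^2)=\tr(T^2)+\mu t|Tf|^2\geq(1+\mu t)|Tf|^2\geq(1+\mu t)s^2.
\]
Minimizing over $s$, we see that the left hand side of the claim is at least
\[
-\frac{N\mu^2\kappa^2t^2(1-t)}{1+\mu t}.
\]
We have $|\mu|t(1-t)\leq1+\mu t$. This is clear for $\mu\geq0$, and for $-1<\mu<0$ both sides can be compared with $1-t$. Hence the last expression is at least $-4N|\mu|t\geq-4|\mu c|$.
\end{proof}

\section{Lipschitz and Harnack estimates}\label{sec4}
We can now prove the gradient estimate. At the point where the estimate is worst, we subtract a model function with the same gradient. The second derivatives of the difference then cancel, except for those handled by Lemma \ref{matrix}.

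\begin{thm}\label{lip}
Let $n\geq2$, $1<p<\infty$, and let $u>0$ be $p$-harmonic in $B$. Then
\begin{equation}\label{gradient}
\big|(1-|x|^2)\nabla\log u(x)-ax\big|\leq a+2\gamma\qquad\text{for all } x\in B.
\end{equation}
In particular, a positive $p$-harmonic function in any domain $\Omega$ satisfies
\begin{equation}\label{gradient2}
|\nabla\log u(x)|\leq\frac{a+2\gamma}{\dist(x,\partial\Omega)}.
\end{equation}
\end{thm}

\begin{proof}
Replacing $u(x)$ by $u(\lambda x)$ and letting $\lambda\uparrow1$ at the end, we may assume that $u$ is positive and $p$-harmonic in a neighborhood of $\overline B$. Let
\[
v=(p-1)\log u,\qquad W=\sigma\nabla v-cx,\qquad N=\max_{\overline B}|W|.
\]
We must show that $N\leq c+2(p-1)\gamma$. The right hand side is at least $n+p-2>|c|$, so we may assume $N>|c|$. Since $|W|=|c|$ on $\partial B$, the maximum is attained at a point $x_0\in B$. There $\nabla v\neq0$, so $v$ is smooth and $Q[v]=0$ near $x_0$.

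By Lemma \ref{field} we can choose $\zeta$ with $W(x_0)=Ne(x_0)$. Let $\psi$ be the model function \eqref{model} for these $N$ and $\zeta$, and put $w=v-\psi$. By \eqref{xi},
\[
W=Ne+\sigma\nabla w,\qquad \nabla w(x_0)=0.
\]
As $|e|\equiv1$, the function
\[
F:=\frac{|W|^2-N^2}{2N}=\sigma\, e\cdot\nabla w+\frac{\sigma^2|\nabla w|^2}{2N}
\]
has a maximum at $x_0$. From now on all quantities are evaluated at $x_0$, where $v$ and $\psi$ have the same $\nu$ and $A$. Put
\[
T=\sigma^2D^2w,\qquad S=\sigma^3\sum_{i,j,k}A_{ij}e_k\,\partial_{ijk}w.
\]
The condition $\nabla F=0$ gives $Te=0$, and the identity
\begin{equation}\label{difference}
Q[v]-Q[\psi]=-\sigma^{-2}E
\end{equation}
gives $\tr(AT)=-E$.

Next we use $\tr(AD^2F)\leq0$. With \eqref{De} and $Te=0$, this reads
\begin{align}
0&\geq S+2\sum_{i,j,k}A_{ij}\,\partial_i(\sigma e_k)\,T_{kj}+\frac1N\tr(AT^2)\notag\\
&=S+4\,Ae\cdot Tx-4(1+x\cdot e)\tr(AT)+\frac1N\tr(AT^2)\notag\\
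&=S+4\mu(e\cdot\nu)\,T\nu\cdot x+4(1+x\cdot e)E+\frac1N\tr(AT^2).\label{second}
\end{align}

To find $S$, we differentiate \eqref{difference} in the direction $e$ and multiply by $\sigma^3$. Since $Te=0$, the vector fields $\nabla v$ and $\nabla\psi$ have the same value and the same derivative in this direction. Thus the terms $|\nabla v|^2$ and $|\nabla\psi|^2$ cancel, and the two coefficient matrices have the same derivative. We obtain
\[
S+2\mu\,T\nu\cdot\dot\nu=-\dot E-4(x\cdot e)E.
\]
By \eqref{nudot} and $Te=0$,
\[
T\nu\cdot\dot\nu=2(e\cdot\nu)\,T\nu\cdot x-\kappa\,(e\cdot\nu)\,T\nu\cdot\nu.
\]
When we substitute these two formulas into \eqref{second}, the terms containing $T\nu\cdot x$ and $x\cdot e$ cancel, and what remains is
\[
0\geq4E-\dot E+2\mu\kappa\,(e\cdot\nu)\,T\nu\cdot\nu+\frac1N\tr(AT^2).
\]
By \eqref{good} and Lemma \ref{matrix}, the number $m=N-c$ satisfies
\[
m(m-2p+2)\leq9|\mu c|.
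\]
Hence $m\leq p-1+\sqrt{(p-1)^2+9|\mu c|}=2(p-1)\gamma$, which proves \eqref{gradient}. To get \eqref{gradient2}, we rescale \eqref{gradient} to the largest ball in $\Omega$ centered at $x$ and evaluate it at the center.
\end{proof}

Harnack's inequality follows by integrating along a radius.

\begin{thm}\label{harnack}
Let $n\geq2$, $1<p<\infty$, and let $u>0$ be $p$-harmonic in $B$. Then \eqref{intro3} holds for $|x|=r<1$. If $p=2$ or $p=n$, both bounds are attained.
\end{thm}

\begin{proof}
By \eqref{gradient}, the radial derivative satisfies
\[
-\frac{a}{1+r}-\frac{2\gamma}{1-r^2}\leq\partial_r\log u\leq\frac{a}{1-r}+\frac{2\gamma}{1-r^2},
\]
and integration gives \eqref{intro3}. If $p\in\{2,n\}$, then $\mu c=0$ and $\gamma=1$. By \eqref{E}, the model function with $m=2(p-1)$ satisfies $Q[\psi]=0$. Hence $(1-|x|^2)|x-\zeta|^{-a-2}$ is $p$-harmonic, and it gives equality at the points $x=\pm r\zeta$.
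\end{proof}

\begin{thm}\label{rate}
Let $n\geq2$, $1<p\leq n$ and $0<r<1$. Then the best Harnack constant satisfies \eqref{intro1}, and consequently \eqref{intro2}.
\end{thm}

\begin{proof}
The function $|x-\zeta|^{-a}$ with $\zeta\in\partial B$ gives the lower bound. Since $1+r\leq(1-r)^{-1}$, Theorem \ref{harnack} gives $H(n,p,r)\leq(1-r)^{-a-2\gamma}$. Finally, $|\mu|\leq p$ and $0\leq c\leq n$, so
\begin{equation}\label{gammabound}
2(p-1)\gamma\leq2(p-1)+3\sqrt{|\mu c|}\leq5\sqrt{np}.
\end{equation}
\end{proof}

\section{Extremal functions in the plane}\label{sec5}
In this section $n=2$ and $1<p<\infty$, and we identify $\R^2$ with $\mathbb C$. For $0<\epsilon<1$, let $k_\epsilon$ be the $p$-harmonic function in $B$ with boundary values
\[
k_\epsilon(e^{i\theta})=\max\{\epsilon-|\theta|,0\},\qquad|\theta|\leq\pi.
\]
Then $0<k_\epsilon\leq\epsilon$ in $B$. Put $K_\epsilon=k_\epsilon/k_\epsilon(0)$. We first check that these functions approximate a Martin kernel.

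\begin{lem}\label{martin}
Along a sequence $\epsilon\to0$, the functions $K_\epsilon$ converge locally uniformly to a positive $p$-harmonic function $K$ with $K(0)=1$. It tends to zero at every point of $\partial B\setminus\{1\}$, and
\begin{equation}\label{monotone}
K(-|x|)\leq K(x)\leq K(|x|).
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{lip}, the functions $\log K_\epsilon$ are locally Lipschitz uniformly in $\epsilon$. They vanish at the origin, so a subsequence converges.

Let $J$ be the reflection in a diameter, and let $B^+$ be a corresponding half-disc whose closure contains $1$. Then $K_\epsilon\geq K_\epsilon\circ J$ on $\partial B^+$, and hence in $B^+$. It follows that $K_\epsilon(x)\geq K_\epsilon(y)$ whenever $|x|=|y|$ and $|x-1|\leq|y-1|$. This gives \eqref{monotone}.

Now fix $\eta\in\partial B\setminus\{1\}$, and choose $0<t<1/4$ so that $\lambda:=1-2t>\operatorname{Re}\eta$. For small $\epsilon$, the function $K_\epsilon$ vanishes on the circular part of the boundary of the cap $\{x\in B:x\cdot\eta>\lambda\}$. The reflection $x^*=x-2(x\cdot\eta-\lambda)\eta$ satisfies
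\[
|x^*|^2=|x|^2-4\lambda(x\cdot\eta-\lambda),
\]
so it maps the cap into $B$. By comparison, $K_\epsilon(x)\leq K_\epsilon(x^*)$ in the cap. If $x\cdot\eta\geq1-t$, then $|x^*|^2\leq1-4\lambda t$, and so $K_\epsilon(x)\leq C$ by Theorem \ref{harnack}, with $C$ independent of $\epsilon$. Comparing with an affine function in this smaller cap, we get $K_\epsilon(x)\leq C(1-x\cdot\eta)/t$ there. Thus $K(x)\to0$ as $x\to\eta$.
\end{proof}

By a theorem of Lewis and Nystr\"om \cite{LN}, a positive $p$-harmonic function in a bounded convex domain which vanishes continuously at all boundary points except a given one is unique up to a constant factor. So $K$ is \emph{the} Martin kernel with pole at $1$. Uniqueness is not used below.

The idea of the next proof is as follows. If $u$ had a larger ratio between $x$ and $y$ than every rotation of $K$, we could join $y$ to each point of the circle by a path avoiding $x$, in a way that depends continuously on the endpoint. A winding number rules this out.

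\begin{thm}\label{plane}
Let $1<p<\infty$, and let $u>0$ be $p$-harmonic in the unit disc $B$. Then for all $x,y\in B$,
\begin{equation}\label{planar}
\frac{u(x)}{u(y)}\leq\max_{|\zeta|=1}\frac{K(\bar\zeta x)}{K(\bar\zeta y)}.
\end{equation}
In particular, $K(-|x|)\leq u(x)/u(0)\leq K(|x|)$ and $H(2,p,r)=K(r)$.
\end{thm}

\begin{proof}
Suppose that \eqref{planar} fails for some $x\neq y$. After a small dilation we may assume that $u$ is positive and $p$-harmonic in a neighborhood of $\overline B$. For all small $\epsilon$ in the sequence of Lemma \ref{martin}, we have
\[
\frac{u(x)}{K_\epsilon(\bar\zeta x)}>\frac{u(y)}{K_\epsilon(\bar\zeta y)}\qquad\text{for all }\zeta\in\partial B.
\]
Let $\lambda(\zeta)$ be the geometric mean of the two sides, and define
\[
w_\zeta(q)=\lambda(\zeta)K_\epsilon(\bar\zeta q)-u(q),\qquad q\in\overline B.
\]
This is jointly continuous in $\zeta$ and $q$, and $w_\zeta(x)<0<w_\zeta(y)$. By Theorem \ref{harnack}, $\lambda(\zeta)\geq\lambda_0>0$, where $\lambda_0$ does not depend on $\zeta$ or $\epsilon$. We fix $\epsilon$ so small that $\lambda_0/\epsilon>\max_{\overline B}|\nabla u|$.

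Consider the sets $P_\zeta=\{w_\zeta>0\}$ and $M_\zeta=\{w_\zeta<0\}$, which are relatively open in $\overline B$. By the comparison principle, every component of either set meets $\partial B$. The function $\theta\mapsto w_\zeta(\zeta e^{i\theta})$ is negative for $\epsilon\leq|\theta|\leq\pi$. It is strictly increasing on $[-\epsilon,0]$ and strictly decreasing on $[0,\epsilon]$, because the first term of $w_\zeta$ has slope $\lambda(\zeta)/k_\epsilon(0)\geq\lambda_0/\epsilon$ in absolute value. Hence $P_\zeta\cap\partial B$ is an arc containing $\zeta$. In particular $P_\zeta$ is path connected.

Choose a path in $P_\zeta$ from $y$ to $\zeta$, and let $\Theta(\zeta)$ be the increment of $\arg(q-x)$ as $q$ runs along it. The point $x$ can be joined to $\partial B$ inside $M_\zeta$, and from there radially to infinity, without meeting $P_\zeta$. Therefore every closed curve in $P_\zeta$ has winding number zero around $x$, and $\Theta(\zeta)$ does not depend on the path.

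If $\zeta'$ is close to $\zeta$, then the chosen path followed by the short arc from $\zeta$ to $\zeta'$ lies in $P_{\zeta'}$. Thus $\Theta$ is continuous on $\partial B$. But then $\arg(y-x)+\Theta(\zeta)$ is a continuous branch of $\arg(\zeta-x)$ on the whole circle. This is impossible since $x\in B$, and \eqref{planar} is proved. The last claims follow from \eqref{planar} and \eqref{monotone}.
\end{proof}

\section{Relation to harmonic functions}\label{sec6}
We return to general $n$. By Lemma \ref{log}, the equations for $\log u^{p-1}$ and for the logarithm of a harmonic function differ in only one of the $n$ directions. The next lemma measures the effect of this difference by comparing the two functions at nearby points.

\begin{lem}\label{coupling}
Let $G\subset G'\subset B_R(0)$ be open sets and $s>0$, and assume that $\overline B_{2s}(x)\subset G'$ for all $x\in\overline G$. Let $u,h\in C(\overline G)$ be positive, with $u$ $p$-harmonic and $h$ harmonic in $G$, and with $u^{p-1}=h$ on $\partial G$. Assume that one of $u$ and $h$ extends to a positive solution of its equation in $G'$, and that the gradient of $\log u^{p-1}$ or $\log h$, respectively, is bounded by $L>0$ in $G'$. Put
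\[
b=\frac{13pL}{ns},\qquad\epsilon=\frac{4bR^2}{n},\qquad M=\osc(\log h,\partial G).
\]
If $\epsilon<1$ and $2bR\leq L$, then
\[
\Big|\log\frac{u^{p-1}}{h}\Big|\leq Ls+bR^2+\epsilon M\qquad\text{in } G.
\]
\end{lem}

\begin{proof}
Let $(v_1,p_1)$ and $(v_2,p_2)$ be the pairs $(\log u^{p-1},p)$ and $(\log h,2)$, in either order. It is enough to bound $v_1-v_2$ from above. Let $j$ be the index of $h$, let $i$ be the index of the function that extends to $G'$, and let $i'=3-i$. With $\omega(d)=2Ld^3/s^2$, we maximize
\[
\Phi(x_1,x_2)=v_1(x_1)-(1-\epsilon)v_2(x_2)+b|x_j|^2-\omega(|x_1-x_2|)
\]
over the compact set where $x_{i'}\in\overline G$ and $|x_1-x_2|\leq2s$. Let $(x_1,x_2)$ be a maximum point and $d=|x_1-x_2|$. Moving $x_i$ to $x_{i'}$ changes the sum of the first three terms by at most $(L+2bR)d\leq2Ld$. Hence $\omega(d)\leq2Ld$, that is, $d\leq s$.

We claim that $x_{i'}\in\partial G$. Otherwise the maximum is interior, and adding the first order conditions in $x_1$ and $x_2$ gives $\nabla v_1=(1-\epsilon)\nabla v_2-2bx_j$. By convexity,
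\begin{equation}\label{convex}
|\nabla v_1|^2\leq(1-\epsilon)|\nabla v_2|^2+\frac{4b^2R^2}{\epsilon}=(1-\epsilon)|\nabla v_2|^2+nb.
\end{equation}

Suppose first that $d>0$. Let $f_1=(x_1-x_2)/d$, and complete it to an orthonormal basis $f_1,\dots,f_n$. The term $b|x_j|^2$ does not involve the variable of $u$. So the gradient of $\log u^{p-1}$ at its point is a nonzero multiple of $f_1$, and this function is smooth nearby. We add up the second derivatives of $\Phi$ in the directions
\[
\big(\sqrt{p_1-1}\,f_1,\ \sqrt{p_2-1}\,f_1\big),\quad(f_2,f_2),\ \dots,\ (f_n,f_n).
\]
Only the first direction changes $|x_1-x_2|$. By Lemma \ref{log} and \eqref{convex},
\begin{align*}
0&\geq-|\nabla v_1|^2+(1-\epsilon)|\nabla v_2|^2+2nb-\big(\sqrt{p-1}-1\big)^2\omega''(d)\\
&\geq nb-\frac{12pL}{s},
\end{align*}
which contradicts the choice of $b$.

If $d=0$, the first and second derivatives of $\omega(|x_1-x_2|)$ vanish, and we vary only $x_j$. For $j=2$ we get $2nb\leq(1-\epsilon)\Delta v_2\leq0$. For $j=1$ we get
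\[
2nb\leq-\Delta v_1=|\nabla v_1|^2=4b^2|x_1|^2\leq\epsilon nb.
\]
Both are impossible, so the claim holds.

Since $v_1=v_2$ at $x_{i'}$ and $d\leq s$, we conclude that
\[
\max\Phi\leq\epsilon\max_{\partial G}v_2+Ls+bR^2.
\]
For $x\in G$ we have $v_1(x)-v_2(x)\leq\Phi(x,x)-\epsilon v_2(x)$, and $v_2(x)\geq\min_{\partial G}v_2$ by the comparison principle. The lemma follows.
\end{proof}

The gradient bound needed in Lemma \ref{coupling} is provided by Theorem \ref{lip}. For a domain $\Omega$ and $x,y\in\Omega$, let $H_p(\Omega;x,y)$ be the supremum of $u(x)/u(y)$ over all positive $p$-harmonic functions in $\Omega$.

\begin{thm}\label{linear}
There is an absolute constant $C$ with the following property. Let $n\geq2$, $1<p\leq n$ and $0<r<1$, and let $\Omega$ be a convex domain with $B\subset\Omega\subset B_R(0)$. For every positive $p$-harmonic function $u$ in $\Omega$ there is a positive harmonic function $h$ in $\Omega$, and for every such $h$ there is such a $u$, with
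\begin{equation}\label{close}
\Big|\log\frac{u^{p-1}}{h}\Big|\leq\frac{CR^3}{1-r}\,p^{1/5}n^{4/5}\qquad\text{in } r\Omega.
\end{equation}
Consequently, for $x,y\in r\Omega$,
\[
\big|(p-1)\log H_p(\Omega;x,y)-\log H_2(\Omega;x,y)\big|\leq\frac{2CR^3}{1-r}\,p^{1/5}n^{4/5}.
\]
\end{thm}

\begin{proof}
Let $v$ be $\log u^{p-1}$ or $\log h$, according to which function is given. By convexity, the points of $t\Omega$ are at distance at least $1-t$ from $\partial\Omega$. Hence \eqref{gradient2} and \eqref{gammabound} give
\begin{equation}\label{L}
|\nabla v|\leq\frac{6n}{1-t}\qquad\text{in } t\Omega,\quad 0<t<1.
\end{equation}
Put $\delta=(p/n)^{1/5}$, so that $n\delta=p^{1/5}n^{4/5}$. If $\delta\geq1/(20R)$, then in $r\Omega$
\[
|v-v(0)|\leq\frac{6nR}{1-r}\leq\frac{120R^2n\delta}{1-r},
\]
and we may take the other function to be a constant.

Assume now that $\delta<1/(20R)$, and let
\[
G=(1-3\delta)\Omega,\qquad G'=(1-\delta)\Omega,\qquad s=\delta^2,\qquad L=\frac{6n}{\delta}.
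\]
Solve the Dirichlet problem for the other equation in $G$ so that $u^{p-1}=h$ on $\partial G$, and let $V$ be $\log h$ or $\log u^{p-1}$ for this new solution. In the notation of Lemma \ref{coupling} we have
\[
b=78n\delta^2,\qquad\epsilon=312R^2\delta^2<1,\qquad 2bR\leq L,\qquad M\leq2RL.
\]
The lemma gives $|v-V|\leq C_1R^3n\delta$ in $G$, with an absolute constant $C_1$. The function $V((1-3\delta)x)$ corresponds to a positive solution in all of $\Omega$. For $x\in r\Omega$, estimate \eqref{L} yields
\[
|v(x)-V((1-3\delta)x)|\leq\frac{18Rn\delta}{1-r}+C_1R^3n\delta,
\]
which proves \eqref{close}. Applying \eqref{close} at $x$ and $y$, in both directions, we obtain the last claim.
\end{proof}

The error here is of lower order than the quantities being compared. Indeed, let $x\neq y$, and let $\zeta\in\partial\Omega$ lie on the ray from $y$ through $x$. The harmonic function $|\cdot-\,\zeta|^{2-n}$ shows that
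\[
\log H_2(\Omega;x,y)\geq(n-2)\log\Big(1+\frac{|x-y|}{2R}\Big).
\]
Thus, if $R$, $r$ and $|x-y|$ are fixed and $n/p\to\infty$, then
\[
\frac{(p-1)\log H_p(\Omega;x,y)}{\log H_2(\Omega;x,y)}\to1
\]
uniformly over the convex domains and the points allowed in Theorem \ref{linear}.

\end{document}
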